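# Static black hole uniqueness with a three-form field and a Penrose-like inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a static, asymptotically flat black hole coupled to an electric three-form field strength is the Schwarzschild–Tangherlini solution, in every spacetime dimension $n\ge6$. No symmetry or horizon topology is assumed. The proof combines a Penrose-like inequality of mass–capacity type with a reverse inequality, both for a metric stretched along the gauge potential.

## I. Introduction

Mizuno, Ohashi and Shiromizu [1] observed that Israel's uniqueness proof [2] rests on the Penrose inequality together with its reverse. They extended this argument to vacuum black holes in higher dimensions, assuming a curvature condition along the inverse mean curvature flow. Later proofs of Israel's type require only a bound on the total scalar curvature of the horizon [3].

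If the positive mass theorem is used, no such condition is needed [4,5]. That theorem [6,7] and the Riemannian Penrose inequality [8] are now available in all dimensions. The vacuum problem is therefore settled, and so is its extension to non-degenerate black holes with a Maxwell field [9].

Higher dimensions also allow $p$-form field strengths with $p\ge3$. These can give a black hole dipole hair, and rotating black rings with three-form hair do exist [10]. Emparan, Ohashi and Shiromizu [11] extended static uniqueness to electric $p$-forms in $n$ dimensions for $(n+1)/2\le p\le n-1$. For the three-form this covers only $n\le5$, and they asked whether static black holes with three-form hair exist for $n\ge6$. Such hair has been excluded for perturbations of the Schwarzschild–Tangherlini solution [12], but to our knowledge the nonlinear question has remained open. We answer it for the theory without a dilaton.

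**Theorem.** *Let $n\ge6$. A static, asymptotically flat solution of the Einstein–three-form equations, with an electric potential and a regular non-degenerate horizon, has vanishing three-form and is the Schwarzschild–Tangherlini spacetime.*

The hypotheses are spelled out in Sec. II. The horizon may have any topology and any finite number of components, and the slice need not be spin.

As in Ref. [1], we play an inequality against its reverse. The first inequality comes from the doubling argument of Bunting and Masood-ul-Alam [4], in the mass–capacity form that Bray used for the Penrose inequality [8]. The new step is the reverse inequality. To obtain it we replace the spatial metric by the metric on a graph, a device familiar from the Jang equation [13].

Section II tries the usual conformal method and records what it gives. Section III fixes the gauge and deforms the metric. Section IV derives the reverse inequality and proves the theorem. Section V gives a summary and lists the remaining cases.

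## II. Trial with a conformal transformation

Put $k=n-3\ge3$ and $\epsilon=1/(k-1)$. The Lagrangian is $R-\frac16H^2$ with $H=dB$. Following Ref. [11], we take
$$ds^2=-V^2dt^2+g_{ij}dx^idx^j,\qquad B=(\tfrac12+\epsilon)^{1/2}\,dt\wedge\varphi ,$$
where $\varphi$ is a one-form on the connected slice $\Sigma$. Define the two-form $E$ by $d\varphi=VE$, and let $|E|^2=\frac12E_{ij}E^{ij}$. The field equations are
$$\nabla^iE_{ij}=0,\qquad \Delta V=\tfrac12V|E|^2, \tag{1}$$
$$R_{ij}=\frac{\nabla_i\nabla_jV}{V}-(\tfrac12+\epsilon)E_{il}E_j{}^l+\epsilon|E|^2g_{ij}. \tag{2}$$
Their trace gives $R=(\frac12+\epsilon)|E|^2$.

The slice is the union of a compact set and one end, on which
$$V=1-\frac m{r^k}+O(r^{-k-1}),\quad g_{ij}=\Big(1+\frac{2m}{kr^k}\Big)\delta_{ij}+O(r^{-k-1}),\quad E=O(r^{-k-1}).$$
All fall-off conditions are understood to hold with derivatives.

The horizon is $\partial\Sigma=\{V=0\}$, and $V>0$ elsewhere. By regular and non-degenerate we mean that $\nabla V\ne0$ on $\partial\Sigma$ and that the fields extend smoothly through the bifurcation surface to the double $\hat\Sigma=\Sigma\cup\Sigma^-$, with $g$ even and $V,E$ odd. By Eq. (1), $|V|<1$ and $m>0$. We denote the flux of $\nabla V$ at infinity by
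$$\mathcal M=k\,|S^{n-2}|\,m .$$

The field actually decays faster than assumed. The Cartesian components of $VE$ have flat Laplacian $O(r^{-2k-3})$, so
$$VE=c(\partial)r^{-k}+O(r^{-k-2}),$$
where $c(\xi)$ is a two-form linear in $\xi$. The leading term is closed and coclosed. Thus $\xi\wedge c(\xi)$ and $\iota_\xi c(\xi)$ equal $|\xi|^2$ times constant forms. Applying $\xi\wedge$ and $\iota_\xi$ once more shows that these forms vanish, and then $c=0$.

Integrating from infinity, we may therefore choose a potential $\varphi_0=O(r^{-k-1})$. We also gauge away its normal component near the horizon, so that it extends evenly to $\hat\Sigma$.

Let $\tilde g=g+O(r^{-k-1})$ be any smooth metric on $\hat\Sigma$, and define
$$Q(u)=\int_{\hat\Sigma}\Big(\frac{k+1}{k}|\nabla u|_{\tilde g}^2+\frac14\tilde Ru^2\Big)d\tilde v .$$
Call a smooth function $u$ admissible if it equals $1$ far out in $\Sigma$ and $0$ far out in $\Sigma^-$. We claim the Penrose-like inequality
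$$\inf_{u\ \rm admissible}Q(u)\le\frac{k+1}{2k}\mathcal M. \tag{3}$$

We may assume that the infimum is finite, so that $Q\ge0$ on decaying functions. A nonzero decaying solution of the Euler–Lagrange equation would have one sign and nonzero flux at infinity. Adding multiples of it to $u$ would make $Q$ unbounded below. Hence there is no such solution, and there are positive solutions $u_\pm$ that tend to $1$ in one end and to $0$ in the other.

Write $u_+\simeq1-c_+/r^k$ in $\Sigma$. For $\delta>0$, the metric $(u_++\delta u_-)^{4/k}\tilde g$ is complete and scalar-flat. The positive mass theorem [6,7] states that every end of a complete asymptotically flat manifold with nonnegative scalar curvature has nonnegative mass. Letting $\delta\to0$ gives $2c_+\le m$. Since $Q(u_+)=(k+1)|S^{n-2}|c_+$, Eq. (3) follows.

Now try $\tilde g=g$. In this case
$$\Delta u_+=\frac{k}{8(k-1)}|E|^2u_+ ,$$
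and the maximum principle gives $V\le u_+\le1$ on $\Sigma$. Green's identity for $u_+$ and $1+V$, together with $2c_+\le m$, yields
$$\int_{\hat\Sigma}u_+(1-\nu V)|E|^2\le0,\qquad \nu=3-\frac4k .$$
For $n=5$ we would have $\nu=1$, and $E$ would vanish. For $n\ge6$ the integrand changes sign, which is the obstruction met in Ref. [11]. Dropping the nonnegative contribution of $\Sigma^-$, we still obtain
$$\int_\Sigma U|E|^2\le0,\qquad U=\min\{V(1-\nu V),\,1-\nu V\}. \tag{4}$$
We will use this at the end to control the field near the horizon.

## III. Gauge condition and deformed metric

Define
$$w=1-V^2,\qquad \rho=|\varphi|,\qquad \mu=\Big(1+\frac{\rho^2}{w}\Big)^{-1/2},\qquad s=\frac{\mu\rho}{w}.$$
These satisfy
$$\mu^2=1-ws^2,\qquad \mu^2-V^2=w(1-s^2),\qquad 1-s^2=\mu^2\Big(1-\frac{V^2\rho^2}{w^2}\Big). \tag{5}$$
We will find an even potential $\varphi=\varphi_0+d\chi=O(r^{-k-1/2})$ such that
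$$\operatorname{div}(\mu\varphi)=0,\qquad |V|\rho<w. \tag{6}$$
By Eq. (5), the inequality is equivalent to $s<1$, and also to $|V|<\mu$.

**Basic identities.** To use the continuity method, consider $\varphi=\theta\varphi_0+d\chi$ with $0\le\theta\le1$, so that $d\varphi=\theta VE$. Where $\varphi\ne0$ we use the following notation.

- $e=\varphi/\rho$, and a prime denotes the derivative along $e$.
- A bar denotes projection orthogonal to $e$, and $p=\bar\nabla V$.
- $a=\nabla_ee$, and $K$ is the symmetric part of $\nabla e$ on $e^\perp$, with trace $\kappa=\operatorname{div}e$.
- $F_i=E_{ij}e^j$, and $G$ is the restriction of $E$ to $e^\perp$. Thus $|E|^2=|F|^2+|G|^2$.

The restriction of $de$ to $e^\perp$ is $\overline{de}=\theta VG/\rho$. The remaining components of $d\varphi=\theta VE$, and Eq. (1), give
$$\bar\nabla\rho=\rho a+\theta VF,\qquad \operatorname{div}(\rho F)=\theta V|E|^2. \tag{7}$$
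The Ricci identity reads
$$\operatorname{div}(a-\kappa e)=|K|^2-\kappa^2-\tfrac12|\overline{de}|^2+R_{ij}e^ie^j .$$
Define $A=V(a-\kappa e)-V'e$. By Eq. (2), the Hessian of $V$ cancels from its divergence:
$$\operatorname{div}A=V\Big[|K|^2-\kappa^2-\tfrac12|F|^2+\Big(\epsilon-\frac{\theta^2V^2}{2\rho^2}\Big)|G|^2\Big]-2\kappa V'. \tag{8}$$
An even $\varphi$ is tangent to the horizon, so $A=0$ there. Since $\mu\varphi=wse$, the gauge condition becomes
$$\kappa=\frac{2VV'}{w}-\frac{s'}{s}. \tag{9}$$

**A barrier.** Suppose that the gauge condition holds and that $f=w-V\rho\ge0$ on $\Sigma$. We show that $f>0$. This is the analogue of the bound on the electrostatic potential in Ref. [9].

Where $V>0$ and $\rho>0$, set
$$J=2V^2\nabla V+\theta V^3F+V\rho(\nabla V+A)=-V\bar\nabla f+Vje,\qquad j=2VV'-V\rho\kappa .$$
By Eqs. (1), (7) and (8), the coefficients of $|K|^2$ and $|G|^2$ in $\operatorname{div}J$ are nonnegative. Dropping these terms leaves
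$$\operatorname{div}J\ge V|2p+\theta VF|^2+(1-\theta^2)V^3|F|^2+\rho|p+Va|^2+(2V'+V\kappa)j+V\kappa f' .$$
Equation (5) gives $1-s^2=hf$ with $h=\mu^2(w+V\rho)/w^2>0$. Then Eq. (9) gives
$$j=\frac{2VV'}{w}f-\frac{V\rho}{2s^2}(hf)' .$$
Thus $f$ is a supersolution of a homogeneous linear elliptic equation with smooth coefficients. By the strong maximum principle, its zero set is open as well as closed. Since $f=1$ on the horizon, that set is empty.

**Existence.** Consider the set of $\theta$ for which Eq. (6) has an even solution $\chi$ in the weighted Hölder space $C^{2,1/2}_{-k+1/2}$. It contains $\theta=0$.

The set is open. Indeed, the linearized operator is in divergence form, has no zeroth-order term, and is asymptotic to the Laplacian, so it is an isomorphism at this weight [14]. The inequality in Eq. (6) is an open condition because $\rho/w\to0$ at infinity.

For closedness we need bounds independent of $\theta$. Where $|V|\ge\frac12$, Eq. (6) gives $d\chi=O(r^{-k})$ and $\chi=O(r^{1-k})$ uniformly.

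On the compact region $|V|\le\frac12$ we have $\mu\varphi\cdot d\chi\ge C^{-1}|d\chi|-C$. Test the equation with $(\chi-l)_+$, for $l$ above the bound already obtained. This gives $\int_{\chi>l}|d\chi|\le C|\{\chi>l\}|$. By the Sobolev inequality, $I(l)=\int(\chi-l)_+$ satisfies
$$I\le C(-dI/dl)^{1+1/(k+2)} .$$
Hence $I$ vanishes beyond a uniform value of $l$. The same argument applies to $-\chi$, so $\chi$ is uniformly bounded.

To bound the gradient on this region, note that the gauge condition says that the graph $y=\chi$ is minimal in the metric
$$w^{2/(k+2)}\big[g+w^{-1}(dy+\theta\varphi_0)^2\big].$$
The normal component of the Killing field $\partial_y$ is $\Theta=w^{1/(k+2)}(w+\rho^2)^{-1/2}$. It is a Jacobi field, so on the graph
$$\Delta\ln\Theta\le C-|\nabla\ln\Theta|^2,\qquad |\Delta y|\le C,\qquad 1\le C(|\nabla y|+\Theta).$$
The last inequality follows from $dy(\partial_y)=1$. At an interior minimum of $\ln\Theta-Ly$ we get $L^2|\nabla y|^2\le C(1+L)$. For a large fixed $L$, this bounds $\Theta$ from below at that point. Since $y$ is bounded and $\Theta$ is controlled on $|V|=\frac12$, it follows that $\rho$ is uniformly bounded.

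The equation is now uniformly elliptic, and standard interior estimates [14] bound all derivatives. At infinity it reads $\Delta\chi=O(r^{-k-2})$, which gives $\chi=O(r^{-k+1/4})$ uniformly. We can therefore pass to limits, and the barrier keeps the inequality in Eq. (6) strict. This proves existence at $\theta=1$, which we fix from now on.

Equations (7) and (9) then imply
$$\bar\nabla\mu=-\mu(ws^2a+\mu sVF+s^2Vp),\qquad \mu\mu'=s^2(w\kappa-VV'). \tag{10}$$

**The deformation.** We take
$$\tilde g=g+\frac{\varphi\otimes\varphi}{w}.$$
This is a smooth metric with $\tilde g-g=O(r^{-k-1})$. It stretches the direction $e$ by $1/\mu$, so $d\tilde v=dv/\mu$.

The Gauss equation for the distribution $e^\perp$ and the Ricci identity above give (compare Ref. [15])
$$R=R_\perp+\kappa^2-|K|^2-\tfrac12|\overline{de}|^2+2\operatorname{div}(a-\kappa e).$$
Here $R_\perp$ depends only on the splitting and on the metric of $e^\perp$. Under the stretching,
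$$K\to\mu K,\qquad \overline{de}\to\overline{de}/\mu,\qquad a\to a+\bar\nabla\mu/\mu .$$
Subtracting the two formulas, we obtain
$$\tilde R=R-\frac{V^2}{2w}|G|^2+ws^2(|K|^2-\kappa^2)-\frac2\mu(a-\kappa e)\cdot\nabla\mu+4\mu\operatorname{div}Z, \tag{11}$$
where
$$Z=\frac{ws^2\kappa}{2\mu}e+\frac{\bar\nabla\mu}{2\mu^2}.$$

## IV. Reverse Penrose-like inequality

Set $\Omega=\mu+V$ and $\tau=(\mu-V)/\Omega$. By Eq. (6), both are positive on $\hat\Sigma$. Define
$$X_0=\alpha\nabla V+\beta(\nabla V+A)-\gamma\rho F+Z,$$
$$\alpha=\frac\mu\Omega,\qquad \beta=\frac{1-\mu^2}{2\mu\Omega},\qquad \gamma=\frac14\Big(1-\frac{V^2\tau}{w}\Big),$$
and
$$X_1=\begin{cases}\alpha\nabla V-\frac14\rho F&\text{on }\Sigma,\\[4pt] \dfrac{\nabla V}{1+V}+(1-\mu)A-\frac14\rho F&\text{on }\Sigma^-.\end{cases}$$
The field $X_1$ is continuous at the horizon because $A=0$ there.

The zeros of $\varphi$ cause no difficulty. The fields $\rho F$ and $\rho^2A$ are smooth, and so is
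$$Z=\tfrac12\mu\Psi\operatorname{div}\Psi-\tfrac12\nabla\mu^{-1},\qquad \Psi=\varphi/\sqrt w .$$
Hence $X_0$ and $X_1$ are smooth on each half. Almost everywhere on $\{\varphi=0\}$, all derivatives of $\varphi$ vanish and $E=0$. The pointwise estimates below are then trivial, so we compute where $\varphi\ne0$.

Each $X_i$ has flux $\mathcal M/2$ at the infinity of $\Sigma$. Write $X_{ie}=X_i\cdot e$ and put
$$W_0=\tfrac14\tilde R-\mu\operatorname{div}X_0-\mu^2|\bar X_0|^2-X_{0e}^2,$$
$$W_1=-\mu\operatorname{div}X_1-\mu^2|\bar X_1|^2-X_{1e}^2 .$$
For admissible $u$, the divergence theorem gives
$$Q(u)-\frac{k+1}{2k}\mathcal M=\int_{\hat\Sigma}\Big(I_0+\frac{I_1}{k}\Big)\frac{dv}{\mu}, \tag{12}$$
where
$$I_i=|\bar\nabla u-\mu u\bar X_i|^2+(\mu u'-uX_{ie})^2+W_iu^2 .$$

Each $W_i$ splits into four independent parts: a multiple of $|K|^2$, a multiple of $|G|^2$, a longitudinal form in $(V',\kappa)$, and a transverse form in $(p,a,F)$.

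**The main identity.** By Eqs. (1), (7), (8) and (11), the four parts of $W_0$ are
$$\big(\tfrac14ws^2-\mu\beta V\big)|K|^2,$$
$$\Big\{\frac18+\frac\epsilon4-\frac{V^2}{8w}-\mu V\Big[\frac\alpha2+\beta\Big(\frac12+\epsilon-\frac{V^2}{2\rho^2}\Big)-\gamma\Big]\Big\}|G|^2,$$
$$-\frac{ws^2\kappa^2}{4}+\frac{\kappa\mu'}{2\mu}-\mu\big[\alpha'V'-\beta'V\kappa-\beta(V\kappa^2+2\kappa V')\big]-X_{0e}^2,$$
and
$$\begin{aligned}&\Big(\frac18+\frac\epsilon4\Big)|F|^2-\frac{a\cdot\bar\nabla\mu}{2\mu}-\mu^2|\bar X_0|^2\\&\qquad-\mu\Big[p\cdot\bar\nabla\alpha+(p+Va)\cdot\bar\nabla\beta-\rho F\cdot\bar\nabla\gamma+\Big(\frac\alpha2-\gamma\Big)V|F|^2\Big].\end{aligned}$$
The coefficients $\alpha,\beta,\gamma$ are explicit functions of $V$ and $\mu$, so Eq. (10) determines all their derivatives.

Introduce
$$S=F+\frac{2s}{\mu}p,\qquad T=\frac{2\rho}{\Omega}\Big(a+\frac{\bar\nabla\mu}{\mu}\Big),\qquad \sigma=\frac{ws'}{2\Omega},$$
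$$Y_1=\tfrac14(S+T),\qquad Y_2=\tfrac14(\tau S-T).$$
Equation (10) becomes
$$\bar\nabla\mu=\frac{Vs^2}{\mu}p-s\big(VS+\tfrac12\Omega T\big),\qquad \mu\mu'=s^2VV'-2s\Omega\sigma ,$$
and the components of $X_0$ reduce to
$$\mu\bar X_0=\frac{\bar\nabla\Omega}{\Omega}-sY_2,\qquad X_{0e}=\frac{2\mu V'+ws^2\kappa}{2\Omega}=\frac{\mu\Omega'}{\Omega}+s\sigma. \tag{13}$$

Now eliminate $F,a,\kappa$ in favor of $S,T,\sigma$, using $\rho=ws/\mu$ and $ws^2=1-\mu^2$. The terms containing $p$ or $V'$ cancel. Apart from $\epsilon|F|^2/4$, the transverse part is
$$\tfrac1{16}\big[(1-s^2+\tau^2)|S|^2+2(1-s^2-\tau)S\cdot T+(2-s^2)|T|^2\big],$$
and the longitudinal part is $\sigma^2$. Altogether,
$$\begin{aligned}W_0={}&(1-s^2)|Y_1|^2+|Y_2|^2+\sigma^2+\tfrac14\tau ws^2|K|^2\\&+\frac\epsilon4|F|^2+\Big[\frac{\tau}{8w}+\frac\epsilon4(\mu^2+\tau ws^2)\Big]|G|^2 .\end{aligned} \tag{14}$$
Every term is nonnegative. The choice of variables was guided by the straight charged black strings [16], on which $s$ is constant and $S=T=0$.

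**The half $\Sigma^-$.** We show that $kW_0+W_1\ge0$ here. Put $v=-V$ and $b=1-\mu$, so that $0\le v<\mu$.

The $K$ and $G$ parts of $W_1/\mu$ are
$$bv|K|^2+\Big[\frac{v}{2(1-v)}-\frac v4+bv\Big(\epsilon-\frac{v^2}{2\rho^2}\Big)\Big]|G|^2 .$$
They are nonnegative because $b/\rho^2\le1/(2w)$.

With $P=p/(1-v)$, the transverse part of $W_1/\mu$ is
$$\begin{aligned}&b|P|^2+v\mu b(1+\mu-vb)|a|^2+v\mu b\Big(2-\frac{v(1+\mu)}{1+v}\Big)a\cdot P-sv\big(v\mu^2+\tfrac12wb\big)a\cdot F\\&\quad+\tfrac12ws\,P\cdot F+\Big[\frac{v}{2(1-v)}-\frac{bv}2-\frac v4-\frac{w(1-\mu^2)}{16\mu}\Big]|F|^2 .\end{aligned}$$
The coefficient of $|a|^2$ is at least $2v\mu^2b$. We use half of this for each cross term containing $a$, and complete squares.

- The term $a\cdot P$ costs at most $\frac14bv(2-v)^2|P|^2\le\frac13b|P|^2$.
- The term $a\cdot F$ costs $|F|^2$ times
$$\frac{(1+\mu)v}{4w}\Big(v\mu+\frac{wb}{2\mu}\Big)^2\le\frac{v^3}{2w}+\frac{bv^2}{2}+\frac{1-\mu^2}{16\mu}.$$
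- Against the remaining $\frac23b|P|^2$, the term $P\cdot F$ costs at most $\frac3{32}(1+\mu)|F|^2$.

By Eq. (14), $kW_0/\mu$ contributes at least $|F|^2/(4\mu)$. The coefficient of $|F|^2$ that remains is therefore at least
$$\frac1{4\mu}+\frac v4(2\mu-1)-\frac{1-\mu^2}{8\mu}-\frac{3(1+\mu)}{32}\ge\frac{(2-\mu)^2}{32\mu},$$
where we used $v(2\mu-1)\ge-\frac18$.

For the longitudinal part, put $x=V'/(1-v)$, $\ell=s'/s$, $\eta=v/(1+v)$ and $z=\eta(1-v)$. Note that $z\le3-2\sqrt2$. By Eqs. (9) and (10), this part of $W_1/b$ is
$$\begin{aligned}&\big[\mu(1-4z)+b\big(\eta(1-z)-z^2\big)\big]x^2+(v-bv^2)\ell^2\\&\quad+\big[2v-2bv(1-z)+(1+\mu)\eta v+b(1-z)\big]x\ell .\end{aligned}$$
The coefficient of $x^2$ is at least $\mu/4$, that of $\ell^2$ is nonnegative, and that of $x\ell$ lies between $0$ and $1+2v$. Since $\Omega\le\mu(1-v)$, Eq. (14) supplies in addition
$$\frac{k\sigma^2}{b}\ge\frac{3(1+v)}{2\mu(1-v)}\ell^2 .$$
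The sum is nonnegative because $(1+2v)^2(1-v)\le\frac32(1+v)$ on $[0,1]$.

Hence $\Sigma^-$ may be dropped from Eq. (12).

**The half $\Sigma$.** Write $u=\frac12\Omega\phi$. The integrand of Eq. (12) then has the overall factor $\Omega^2/(4\mu)\ge V$, which we restore at the end.

The $G$ part of $W_1$ is $-\frac14\mu V\tau|G|^2$. Therefore the $G$ part of $W_0+W_1/k$ is at least $\frac14\epsilon\mu^2|G|^2$.

By Eq. (13), the transverse square in $I_0$ gives
$$|\bar\nabla\phi+s\phi Y_2|^2\ge\tfrac16|\bar\nabla\phi|^2-\tfrac15\phi^2|Y_2|^2 .$$
We discard the transverse square in $I_1$. With $q=sp/\Omega$, the transverse part of $W_1$ is
$$\begin{aligned}&(V^2+\mu^2w)|q|^2+V\Omega\,q\cdot(\tau Y_1-Y_2)+\Big(\frac{\mu V^2}{\Omega}+\frac{\mu^2w}{2}\Big)q\cdot F\\&\quad-\Big[\frac{\mu V\tau}{4}+\frac{w(1-\mu^2)}{16}\Big]|F|^2 .\end{aligned}$$
Absorb the second term into $k(1-s^2)|Y_1|^2+\frac45k|Y_2|^2$. Since $\tau w\le(1-V)^2$ and $\Omega\le1+V$, the cost is
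$$\frac{V^2}{4k}\big(\tau w+\tfrac54\Omega^2\big)|q|^2\le\tfrac5{12}V^2|q|^2 .$$
Absorb the two $q\cdot F$ terms into $\frac7{12}V^2|q|^2$ and $\mu^2w|q|^2$, respectively. The coefficient of $|F|^2$ left in $kW_0+W_1$ is
$$\frac{1+\epsilon}{4}-\frac{\mu V\tau}{4}-\frac w{16}-\frac{3\mu^2V^2}{7\Omega^2}\ge\frac\epsilon4+\frac1{12}.$$
Here we used $\mu V\tau<0.18$, $\mu^2V^2/\Omega^2\le V/4$ and $w/16+3V/28<0.11$.

For the longitudinal terms, put
$$\zeta=\frac{sVV'}{\Omega},\qquad \lambda=\frac{ws\kappa}{2\Omega}=\zeta-\sigma,\qquad d=\sigma-\frac{\lambda}{k+1}.$$
Then $X_{1e}=X_{0e}-s\lambda$, and the longitudinal part of $W_1$ is $\sigma^2-\lambda^2$. Since $|K|^2\ge\kappa^2/(k+1)$, the $K$ term in Eq. (14) is at least $(1-s^2)\lambda^2/(k+1)$. These terms and the two longitudinal squares add up to
$$\begin{aligned}&(\mu\phi'-s\sigma\phi)^2+\frac1k(\mu\phi'-s\sigma\phi+s\lambda\phi)^2+\Big[\sigma^2+\frac{(1-s^2)\lambda^2}{k+1}+\frac{\sigma^2-\lambda^2}{k}\Big]\phi^2\\&\quad=\frac{k+1}{k}\Big[(\mu\phi'-sd\,\phi)^2+\frac{kd^2+2d\zeta}{k+2}\phi^2\Big]\\&\quad\ge\frac16\mu^2\phi'^2-\frac{5(k+1)}{k(k+2)(4k-2)}\zeta^2\phi^2\\&\quad\ge\frac16\mu^2\phi'^2-\frac{5}{4k^2}\zeta^2\phi^2 .\end{aligned}$$

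Restoring the overall factor and using $\mu\ge V$, we arrive at
$$Q(u)-\frac{k+1}{2k}\mathcal M\ge\int_\Sigma\Big\{\frac{V^3}{6}|\nabla\phi|^2+\phi^2\Big[c_1V|F|^2+\frac\epsilon4V^3|G|^2-c_2Vs^2V'^2\Big]\Big\}, \tag{15}$$
where
$$c_1=\frac{k+2}{12k(k-1)},\qquad c_2=\frac5{16k^2}.$$

**Removing $\phi$.** Let $\psi=\phi-1$, which is $O(r^{-k})$. Expanding $\int V^3|\nabla\psi+\psi\nabla V/(Vw)|^2\ge0$ and using Eq. (1) gives the Hardy inequality
$$\int_\Sigma V^3|\nabla\psi|^2\ge\int_\Sigma\psi^2\Big(\frac{V}{w^2}|\nabla V|^2+\frac{V^3}{2w}|E|^2\Big).$$
Insert this into Eq. (15) and use $|\nabla V|^2\ge s^2V'^2$. To each of the three terms apply
$$x_1\psi^2+x_2(1+\psi)^2\ge\frac{x_1x_2}{x_1+x_2}\qquad(x_1+x_2>0).$$
Since $12c_1\le1$ and $6c_2\le\frac12$, we obtain
$$Q(u)-\frac{k+1}{2k}\mathcal M\ge\int_\Sigma\Big[c_1V^3|F|^2+\frac{V^3|G|^2}{4(k+2)}-c_2(1+w)Vs^2V'^2\Big]. \tag{16}$$

**The negative term.** Consider
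$$J_*=w^2s^2\Big(A+\frac{V^2}{w}\nabla V\Big).$$
This field is smooth and has no flux at the horizon or at infinity. Put $N=a+Vp/w$. Equations (7)–(10) give
$$\begin{aligned}\frac{\operatorname{div}J_*}{Vw^2s^2}={}&|K|^2+\Big(\kappa-\frac{VV'}{w}\Big)^2+\frac{1+w}{w^2}V'^2+\Big(\epsilon+\frac{V^2}{2w}-\frac{V^2}{2\rho^2}\Big)|G|^2\\&+2\mu^2|N|^2+\frac{2\mu^2V}{\rho}N\cdot F-\frac{2V}{w}N\cdot p+\frac{2|p|^2}{w^2}-\frac{1-2V^2}{2w}|F|^2 .\end{aligned}$$
The two terms containing $p$ sum to at least $-\frac12V^2|N|^2\ge-\frac12\mu^2|N|^2$. Completing the square in $N$, we find that the $|F|^2$ term of $\operatorname{div}J_*$ has coefficient at least
$$-\tfrac23\mu^2V^3-(1-\mu^2)\big(\tfrac12V-V^3\big).$$
Integration over $\Sigma$ therefore gives
$$\int_\Sigma(1+w)Vs^2V'^2\le\int_\Sigma\Big[\max\big\{\tfrac23V^3,\ \tfrac12V-V^3\big\}|F|^2+\tfrac12V^3|G|^2\Big]. \tag{17}$$

By Eq. (4), we may add $-\frac34\int U|E|^2$ to the right-hand side. We use the elementary bound $x-1\le4x^3/27$ for $x\ge0$. Since $\nu^3(3-\nu)\le9$ and $3-\nu=4/k$, it gives
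$$-\tfrac34U\le\tfrac19\nu^3V^3\le\tfrac k4V^3 .$$
Treating the cases $\nu V\le1$ and $\nu V\ge1$ separately, we also find
$$\tfrac12V-\tfrac34U\le\max\Big\{\tfrac9{16}\nu^2,\ \tfrac19\big(\nu+\tfrac23\big)^3\Big\}V^3\le\Big(2+\frac k4\Big)V^3 .$$
For the last step, both entries are below $2$ when $k=3$. When $k\ge4$ we have $2\le\nu\le3$, and convexity in $\nu$ bounds both entries by $\frac{11}2-\frac{13}k\le2+\frac k4$.

Thus Eq. (17) implies
$$\int_\Sigma(1+w)Vs^2V'^2\le\int_\Sigma V^3\Big(\frac{k+4}{4}|F|^2+\frac{k+2}{4}|G|^2\Big).$$
Substituting into Eq. (16), we reach the reverse inequality
$$Q(u)\ge\frac{k+1}{2k}\mathcal M+\int_\Sigma V^3\Big[\frac{k^2-13k+60}{192k^2(k-1)}|F|^2+\frac{11k^2-20k-20}{64k^2(k+2)}|G|^2\Big] \tag{18}$$
for every admissible $u$.

Both coefficients in Eq. (18) are positive for all $k\ge3$. Comparison with Eq. (3) therefore forces $E=0$. The spacetime is then a static, asymptotically flat vacuum solution with a regular non-degenerate horizon. By the vacuum uniqueness theorem [5], with the positive mass theorem of Refs. [6,7], it is the Schwarzschild–Tangherlini spacetime. This proves the theorem.

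## V. Summary and discussion

We have extended static black hole uniqueness to gravity coupled to an electric three-form in all dimensions $n\ge6$. For the stretched metric, the positive mass theorem gives the Penrose-like inequality (3), while the static equations give its reverse (18) with a positive remainder.

In particular, static asymptotically flat dipole black rings do not exist in this theory, whatever their shape. Together with Ref. [11], the theorem also excludes electric $p$-form hair for each rank $3\le p\le n-1$ in six and seven dimensions, in the absence of a dilaton.

Like Ref. [11], we assumed that the potential $\varphi$ exists on all of $\Sigma$. This is automatic if $H^2(\Sigma;\mathbb R)=0$, as for the exterior of a ring in $\mathbb R^{n-1}$. Configurations in which $VE$ is closed but not exact are not covered.

We have also not treated degenerate horizons, a dilaton coupling, or simultaneous electric and magnetic fields. The ranks $4\le p<(n+1)/2$, which first occur for $n=8$, remain open. For these ranks the potential has degree at least two, and the analogue of Eq. (8) contains Weyl curvature that the field equations do not control.
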